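\documentclass[twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\GPHP}{\mathrm{GPHP}}
\newcommand{\Exp}{\mathrm{exp}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\val}[1]{\lVert #1 \rVert}

\begin{document}

\title{The Weak Pigeonhole Scheme and Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over $I\Delta_0+\Exp$, the scheme saying that no definable map injects $x+1$ into $x$ axiomatizes Peano Arithmetic.
It is shown that the weak pigeonhole scheme $\WPHP$, which has $2x$ in place of $x+1$, does not.
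For every $n$, $I\Sigma_n+\Exp+\WPHP$ does not prove $B\Sigma_{n+1}$, and $B\Sigma_{n+1}+\Exp+\WPHP$ does not prove $I\Sigma_{n+1}$.
In fact, over $I\Sigma_n+\Exp$ the whole scheme is $\Pi_{n+3}$-conservative over its $\Sigma_{n+1}$-instances.
The schemes with $g(x)$ pigeons and $x$ holes are separated into three classes by the value of $\liminf g(x)/x$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A finite combinatorial principle becomes an axiom scheme when it is asserted of all definable maps, and one may ask how much induction the scheme carries.
This article answers that question for the weak pigeonhole principle.
We begin with what is known about its neighbours.

Dimitracopoulos and Paris \cite{DP} proved that, over $I\Delta_0+\Exp$, the collection scheme $B\Sigma_{n+1}$ is equivalent to the non-existence of $\Sigma_{n+1}$-injections from $x+1$ to $x$.
So the ordinary pigeonhole principle for all formulas axiomatizes $\PA$.
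With very many pigeons the situation changes.
Kaye \cite{Kaye95,Kaye97} used $\kappa$-like models to show that $\PA$ does not follow from the scheme $\GPHP$, which says that for every $x$ some $y$ has no definable injection into $x$.
Work of Slaman and Haken (see \cite{Haken}) shows that the cardinality scheme, which forbids definable injections of the whole model into a number, does not give $B\Sigma_2$ over $I\Sigma_1$.

Between these extremes lies the weak pigeonhole principle, with $2x$ pigeons and $x$ holes.
It is a standard substitute for exact counting in bounded arithmetic \cite{PWW}.
Belanger, Chong, Wang, Wong and Yang \cite{BCWWY} showed that its $\Sigma_2$-instance axiomatizes, over $I\Sigma_1$, the first order part of a measure theoretic form of K\"onig's lemma.
They also proved that its $\Sigma_{n+1}$-instance does not imply $B\Sigma_{n+1}$ over $I\Sigma_n+\Exp$.
This leaves open whether instances of higher complexity recover collection, and in particular whether the full scheme $\WPHP$ axiomatizes $\PA$.
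The earlier methods do not reach this problem.
External cardinality cannot tell $2x$ from $x$ when $x$ is nonstandard.
The iterated ultrapowers of \cite{BCWWY,Wang} destroy injections one at a time, and they rely on $\Sigma_{n+1}$-elementarity to keep them destroyed.

We prove that $\WPHP$ yields no step in the hierarchy of induction and collection.
Every countable model of $I\Sigma_n+\Exp$ has a $\Sigma_{n+1}$-elementary cofinal extension satisfying all of $\WPHP$.
This extension can be made $\Sigma_{n+2}$-elementary exactly when the model satisfies the $\Sigma_{n+1}$-instances.
We also show that the linear number of pigeons marks the boundary.
A scheme with $g(x)$ pigeons gives $\PA$ if $\liminf g(x)/x=1$, and does not even give the $\Sigma_{n+1}$-instances of $\WPHP$ if $g(x)/x\to\infty$.

Our extensions are limits of the bounded ultrapowers of Paris \cite{Paris}, taken along a homogeneous tower of finite probability spaces and with a random ultrafilter.
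Given an alleged injection from $2x$ to $x$, we choose a pigeon at random, and then choose a second one with the same conditional distribution given the hole of the first.
A symmetry of the tower shows that both go to that hole, whatever the complexity of the injection.
Counting shows that they are different at least half of the time.

Several ingredients have precedents.
Models of arithmetic made of random variables were developed by Kraj\'\i\v{c}ek \cite{Krajicek}.
The tower is a projective Fra\"\i ss\'e sequence in the manner of Irwin and Solecki \cite{IS}.
The use of homogeneity, with measure or category, to control all formulas at once is modelled on Solovay \cite{Solovay}.

Section \ref{s:form} defines the schemes and states the problem.
Section \ref{s:basics} sets up the ultrapowers, and section \ref{s:cofinal} proves that almost all of them satisfy $\WPHP$.
The conservation and independence theorems are in section \ref{s:collection}.
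Section \ref{s:growth} treats other numbers of pigeons, and section \ref{s:questions} lists some questions.

\section{Formalizations}\label{s:form}

For background see \cite{HP,KayeBook}.
Throughout, $n\in\N$, and $n=0$ is allowed.
Formulas may have parameters, and a number $a$ is identified with $\{x:x<a\}$.
A set is \emph{$M$-finite} if it is coded by the binary expansion of an element of $M$.
Membership in a coded set is $\Delta_0$.
The theory $B\Sigma_{n+1}$ includes $I\Delta_0$.

We use the following standard facts about a model $M\models I\Sigma_n+\Exp$.
Bounded $\Sigma_n$-sets and $\Pi_n$-sets are $M$-finite.
The classes $\Sigma_n$ and $\Pi_n$ are closed under bounded quantification, and strong $\Sigma_n$-collection holds if $n>0$.
Cardinalities of $M$-finite sets and $M$-finite sums of rationals obey the usual laws.
Also, $I\Sigma_n+\Exp$ is axiomatized by $\Pi_{n+2}$-sentences.

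A formula $\varphi(x,y)$ defines a \emph{multi-injection} from $b$ to $a$ if
\[
  \forall x<b\ \exists y<a\ \varphi(x,y)
  \quad\text{and}\quad
  \forall x,x'<b\ \forall y<a\ \big(\varphi(x,y)\wedge\varphi(x',y)\to x=x'\big).
\]
Write $b\inj a$ if some formula does so.
The scheme $\WPHP(\Sigma_{n+1})$ says that for no $a>0$ does a $\Sigma_{n+1}$-formula define a multi-injection from $2a$ to $a$.
Its axioms are $\Pi_{n+3}$.
Let $\WPHP$ be the union of these schemes over all $n$.

Over $I\Sigma_n+\Exp$, taking least witnesses turns a $\Sigma_{n+1}$ multi-injection into a $\Sigma_{n+1}$-injection.
So $\WPHP(\Sigma_{n+1})$ is the principle of \cite{BCWWY}.
The full scheme $\WPHP$ excludes both definable injections from $2a$ to $a$ and definable surjections from $a$ onto $2a$.
Allowing multi-injections thus only strengthens the independence results below.

Let $\GPHP(\Sigma_{n+1})$ be the restriction of $\GPHP$ to $\Sigma_{n+1}$-maps.
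The next theorem collects the earlier results.
Only (1) and (2) are used in our proofs.

\begin{theorem}\label{thm:known}
Work over $I\Delta_0+\Exp$.
\begin{enumerate}
  \item (Dimitracopoulos and Paris \cite{DP}) $B\Sigma_{n+1}$ holds iff there is no $\Sigma_{n+1}$-injection from any $x+1$ to $x$. In particular, $B\Sigma_{n+1}\vdash\WPHP(\Sigma_{n+1})$.
  \item (Paris and Kirby \cite{PK}) $I\Sigma_{n+1}\to B\Sigma_{n+1}\to I\Sigma_n$, and neither implication reverses.
  \item (Kaye \cite{Kaye95,Kaye97}) For $n>0$, $B\Sigma_{n+1}+\neg I\Sigma_{n+1}\vdash\GPHP$.
  \item (Belanger et al.\ \cite{BCWWY}) $I\Sigma_n+\WPHP(\Sigma_{n+1})\nvdash B\Sigma_{n+1}$.
  \item (Wang \cite{Wang}) For $n>0$, $I\Sigma_n+\GPHP(\Sigma_{n+1})\nvdash\WPHP(\Sigma_{n+1})$.
\end{enumerate}
\end{theorem}

The problem left open by (3) and (4) is the following.

\begin{question}\label{q:main}
Does $I\Sigma_n+\Exp+\WPHP$ prove $B\Sigma_{n+1}$? Does it prove all of $\PA$?
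\end{question}

Section \ref{s:collection} gives negative answers for every $n$, even when $I\Sigma_n+\Exp$ is strengthened to
\[
  T_n=\{\sigma:\sigma\text{ is a $\Pi_{n+2}$-sentence true in }\N\}.
\]

\section{Basics}\label{s:basics}

We first note that the constant $2$ in $\WPHP$ is immaterial.

\begin{lemma}\label{lem:product}
The following hold in every model of $I\Delta_0+\Exp$, and remain true if all multi-injections are required to be $\Sigma_{n+1}$.
\begin{enumerate}
  \item If $b\inj a$ and $d\inj c$, then $bd\inj ac$.
  \item If $b\inj a$, $b>0$ and $kb\geq(k+1)a$ for a standard $k>0$, then $a>0$ and $2a^k\inj a^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $x<bd$ as $x_1d+x_0$ with $x_0<d$, and apply the two multi-injections to $x_1$ and $x_0$ separately.
For (2), clause (1) gives $b^k\inj a^k$, and $b^k\geq(1+1/k)^ka^k\geq 2a^k$.
\end{proof}

For the rest of this section, fix a countable $M\models I\Sigma_n+\Exp$.

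A \emph{space} is a nonempty $M$-finite set $\Omega$ with an $M$-finite function $w$ which assigns positive rationals of $M$ to its points and has sum $1$.
We write $w(Y)$ for the weight of an $M$-finite $Y\subseteq\Omega$, and use the letter $w$ for all spaces.
A \emph{projection} is an $M$-finite map $\rho:\Lambda\to\Omega$ between spaces such that $w(\rho^{-1}(u))=w(u)$ for all $u\in\Omega$.
Projections are onto.
Two projections $\rho:\Lambda\to\Omega$ and $\rho':\Lambda'\to\Omega$ have a \emph{fibre product}
\[
  \Lambda\times_\Omega\Lambda'=\{(v,v'):\rho(v)=\rho'(v')\},
  \qquad
  w(v,v')=\frac{w(v)\,w(v')}{w(\rho(v))}.
\]
This is a space, and both coordinate maps are projections.

\begin{lemma}\label{lem:approx}
Suppose that $M\models\WPHP(\Sigma_{n+1})$, $\Omega$ is a space, $\theta$ is $\Pi_n$ and $M\models\forall u\in\Omega\ \exists y\ \theta(u,y)$.
Then for every standard $k>0$ there is $s\in M$ with
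\[
  w(\{u\in\Omega:\exists y<s\ \theta(u,y)\})\geq k/(k+1).
\]
\end{lemma}

\begin{proof}
We use \cite[Lemma 2.4]{BCWWY}, which states the following for models of $I\Sigma_n+\Exp$.
If $a<b$, there is no $\Sigma_{n+1}$-injection from $b$ to $a$, $\psi$ is $\Pi_n$ and $\forall x<b\ \exists y\ \psi(x,y)$, then there are $s$ and an $M$-finite $A\subseteq b$ with $|A|\geq a$ and $\forall x\in A\ \exists y<s\ \psi(x,y)$.

Let $b$ be a common denominator of the weights which is divisible by $k+1$, and let $a=kb/(k+1)$.
By Lemma \ref{lem:product}, there is no $\Sigma_{n+1}$-injection from $b$ to $a$.
Choose an $M$-finite $f:b\to\Omega$ with $|f^{-1}(u)|=b\,w(u)$ for all $u$, and apply the quoted lemma to $\theta(f(x),y)$.
\end{proof}

Fix a tower of spaces $(\Omega_i:i\in\N)$, with commuting projections $\pi^j_i:\Omega_j\to\Omega_i$ for $i\leq j$, which has the following property.
\begin{itemize}
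  \item[(G)] For every $i$ and every projection $\rho:\Lambda\to\Omega_i$, there are $j>i$ and a projection $\sigma:\Omega_j\to\Lambda$ with $\rho\circ\sigma=\pi^j_i$.
\end{itemize}
To build it, start from a one-point space.
At step $m$, treat one pair $(i,\rho)$ with $i\leq m$ by letting $\Omega_{m+1}=\Omega_m\times_{\Omega_i}\Lambda$.
As $M$ is countable, the steps can be arranged so that every pair is treated.

Let $\Omega_\infty$ be the inverse limit of the tower, formed outside $M$, with its surjections $\pi_i:\Omega_\infty\to\Omega_i$.
A \emph{name of level $i$} is a function $\alpha=f\circ\pi_i$, where $f$ is an $M$-finite function on $\Omega_i$.
For $u\in\Omega_i$ we then write $\alpha(u)$ for $f(u)$.
An \emph{event of level $i$} is a set $X=\pi_i^{-1}(Y)$, where $Y\subseteq\Omega_i$ is $M$-finite.
Names and events of level $i$ also have every higher level.
There are countably many of them, and the events form a Boolean algebra.
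A finite tuple of names is regarded as a name by pairing.

For $X=\pi_i^{-1}(Y)$, let $P(X)=w(Y)$.
This rational of $M$ does not depend on $i$.
Let $\mu(X)\in[0,1]$ be its standard part.
Write
\[
  \{\theta(\bar\alpha)\}=\{t\in\Omega_\infty:M\models\theta(\bar\alpha(t))\}.
\]
If $\theta$ is $\Sigma_n$ or $\Pi_n$, this is an event.
The \emph{distribution} of a name $\alpha$ is the space whose points are the values $v$ of $\alpha$, with weights $P\{\alpha=v\}$.

Let $S$ be the Stone space of the algebra of events, and let $[X]=\{U\in S:X\in U\}$.
For $U\in S$, let $N_U$ be the set of names modulo $U$, with the arithmetic structure defined pointwise.
The class of $\alpha$ is $\alpha_U$, and the constant names embed $M$ in $N_U$.
Thus $N_U$ is a direct limit of the ultrapowers of Paris \cite{Paris}.
The next lemma is his analysis of them, adapted to the limit.

\begin{lemma}\label{lem:Los}
Let $U\in S$.
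\begin{enumerate}
  \item If $\theta$ is $\Sigma_n$ or $\Pi_n$, then $N_U\models\theta(\bar\alpha_U)$ iff $\{\theta(\bar\alpha)\}\in U$.
  \item If $\theta$ is $\Pi_n$, then $N_U\models\exists y\,\theta(\bar\alpha_U,y)$ iff $\{\exists y<s\ \theta(\bar\alpha,y)\}\in U$ for some $s\in M$.
  \item $N_U$ is a $\Sigma_{n+1}$-elementary cofinal extension of $M$, and $N_U\models I\Sigma_n+\Exp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\alpha$ have level $i$, let $s\in M$, and let $\theta$ be $\Sigma_n$ or $\Pi_n$.
The set of $(u,y)\in\Omega_i\times s$ satisfying $\theta(\bar\alpha(u),y)$ is $M$-finite.
So there is a name which selects the least witness $y<s$ wherever there is one.

Clause (1) follows by induction on $\theta$.
In the existential step, a single $s$ bounds the least witnesses for all $u\in\Omega_i$.
This is clear for a bounded quantifier, and follows from strong $\Sigma_n$-collection otherwise.

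Clause (2) follows from (1), the selection of witnesses, and the fact that every name is bounded by an element of $M$.
That fact also gives cofinality, and (2) for constant names gives $\Sigma_{n+1}$-elementarity.
In particular $N_U\models\PA^-$.
It satisfies $\Exp$ because $2^\alpha$ is a name whenever $\alpha$ is.

Finally, suppose that $\theta$ is $\Sigma_n$ and $N_U\models\theta(\alpha_U,\bar\zeta_U)$.
Let $\eta$ be the name which selects the least $x\leq\alpha$ with $\theta(x,\bar\zeta)$, wherever there is one.
By (1), $\eta_U$ is the least solution of $\theta(x,\bar\zeta_U)$ in $N_U$.
So $N_U$ satisfies the least number principle for $\Sigma_n$, which is equivalent to $I\Sigma_n$.
\end{proof}

For an arbitrary formula $\varphi$, let
\[
  \val{\varphi(\bar\alpha)}=\{U\in S:N_U\models\varphi(\bar\alpha_U)\}.
\]
This set is Borel, by induction on $\varphi$, because there are only countably many names.
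The finitely additive measure $[X]\mapsto\mu(X)$ on the clopen sets extends uniquely to a Borel probability measure on $S$, also denoted by $\mu$.
Every Borel set can be approximated in measure by clopen sets.
It follows that, for every Borel $B$ with $\mu(B)>0$ and every real $\varepsilon>0$,
\begin{equation}\label{eq:density}
  \text{there is an event $X$ with }\ \mu([X]\setminus B)<\varepsilon\mu(X).
\end{equation}

\section{Weak Pigeonhole Scheme and Cofinal Extensions}\label{s:cofinal}

We keep the model $M$ and the notation of section \ref{s:basics}.

\begin{theorem}\label{thm:random}
$N_U\models\WPHP$ for $\mu$-almost every $U\in S$.
Hence every countable model of $I\Sigma_n+\Exp$ has a $\Sigma_{n+1}$-elementary cofinal extension satisfying $I\Sigma_n+\Exp+\WPHP$.
\end{theorem}

The proof rests on three lemmas about the tower.

\begin{lemma}\label{lem:extension}
If a name $\alpha$ has distribution $\Lambda$ and $\rho:\Lambda'\to\Lambda$ is a projection, then there is a name $\alpha'$ with distribution $\Lambda'$ such that $\rho\circ\alpha'=\alpha$.
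\end{lemma}

\begin{proof}
Write $\alpha=f\circ\pi_i$, so that $f:\Omega_i\to\Lambda$ is a projection.
Apply (G) to the first coordinate map of $\Omega_i\times_\Lambda\Lambda'$, obtaining $\sigma:\Omega_j\to\Omega_i\times_\Lambda\Lambda'$.
Let $\alpha'$ be the second coordinate of $\sigma\circ\pi_j$.
\end{proof}

A \emph{symmetry} is a permutation $\gamma$ of $\Omega_\infty$ such that $\alpha\mapsto\alpha\circ\gamma$ permutes the names and preserves their distributions.
It \emph{fixes} $\alpha$ if $\alpha\circ\gamma=\alpha$.
A symmetry also permutes the events and preserves $P$.
So $\gamma^*U=\{\gamma^{-1}X:X\in U\}$ defines a $\mu$-preserving homeomorphism $\gamma^*$ of $S$, with $\gamma^*[X]=[\gamma^{-1}X]$.
The map $\alpha_U\mapsto(\alpha\circ\gamma)_{\gamma^*U}$ is an isomorphism from $N_U$ onto $N_{\gamma^*U}$ over $M$.
Therefore, for every formula $\varphi$,
\begin{equation}\label{eq:symmetry}
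  \gamma^*\val{\varphi(\bar\alpha)}=\val{\varphi(\bar\alpha\circ\gamma)}.
\end{equation}

\begin{lemma}\label{lem:homogeneity}
If names $\alpha$ and $\beta$ have the same distribution, then $\alpha\circ\gamma=\beta$ for some symmetry $\gamma$.
\end{lemma}

\begin{proof}
Starting from $\alpha_0=\alpha$ and $\beta_0=\beta$, we construct names $\alpha_m,\beta_m$ with a common distribution $\Lambda_m$, and projections $\rho_m:\Lambda_{m+1}\to\Lambda_m$, such that
\[
  \alpha_m=\rho_m\circ\alpha_{m+1},\qquad\beta_m=\rho_m\circ\beta_{m+1}.
\]
For even $m$, choose a level $j$ of $\alpha_m$ greater than all levels chosen before, and write $\alpha_m=\rho_m\circ\pi_j$.
Let $\alpha_{m+1}=\pi_j$ and $\Lambda_{m+1}=\Omega_j$, and obtain $\beta_{m+1}$ from Lemma \ref{lem:extension}.
For odd $m$, do the same with the two sides exchanged.

Let $\Lambda_\infty$ be the inverse limit of the $\Lambda_m$.
Define $A,B:\Omega_\infty\to\Lambda_\infty$ by $A(t)=(\alpha_m(t))_m$ and $B(t)=(\beta_m(t))_m$.
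For odd $m$, the names $\alpha_m$ are maps $\pi_j$ with increasing $j$.
As these are onto, the maps between the corresponding $\Lambda_m$ are those of the tower.
Hence $A$ is a bijection, and similarly so is $B$.

Let $\gamma=A^{-1}\circ B$.
Then $\alpha_m\circ\gamma=\beta_m$ for all $m$.
The names are exactly the maps $f\circ\alpha_m$ with $f$ an $M$-finite function on some $\Lambda_m$, and they are also exactly the maps $f\circ\beta_m$.
Since $f\circ\alpha_m$ and $f\circ\beta_m$ have the same distribution, $\gamma$ is a symmetry.
\end{proof}

In the next lemma, $\xi$ is a random pigeon and $\eta$ will be its hole.
The symmetry chooses the pigeon again while keeping the hole.

\begin{lemma}\label{lem:resampling}
Let $\beta$ be an everywhere positive name of level $i$.
There is a name $\xi$, with $\xi<\beta$ everywhere, which has the following property.
For every name $\eta$ there is a symmetry $\gamma$ fixing $\pi_i$ and $\eta$ such that, for all $u\in\Omega_i$ and $y\in M$,
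\begin{equation}\label{eq:collision}
  P\{\pi_i=u\wedge\eta=y\wedge\xi\circ\gamma=\xi\}\leq\frac{w(u)}{\beta(u)}.
\end{equation}
\end{lemma}

\begin{proof}
Give each pair $(u,x)$ with $u\in\Omega_i$ and $x<\beta(u)$ the weight $w(u)/\beta(u)$.
This space projects to $\Omega_i$, so by Lemma \ref{lem:extension} it is the distribution of $(\pi_i,\xi)$ for some name $\xi$.

Given $\eta$, let $\Lambda_1$ and $\Lambda_0$ be the distributions of $(\pi_i,\eta,\xi)$ and $(\pi_i,\eta)$.
Denote their weights by $p(u,y,x)$ and $p(u,y)$.
Regard $\Lambda_1\times_{\Lambda_0}\Lambda_1$ as a space of quadruples $(u,y,x,x')$, with weights
\[
  \frac{p(u,y,x)\,p(u,y,x')}{p(u,y)}.
\]
By Lemma \ref{lem:extension}, it is the distribution of $(\pi_i,\eta,\xi,\xi')$ for some name $\xi'$.
Then $(\pi_i,\eta,\xi')$ also has distribution $\Lambda_1$.
Lemma \ref{lem:homogeneity} gives a symmetry $\gamma$ which fixes $\pi_i$ and $\eta$ and has $\xi\circ\gamma=\xi'$.

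If $(u,y)\notin\Lambda_0$, the left side of \eqref{eq:collision} is $0$.
Otherwise it is
\[
  \sum_x\frac{p(u,y,x)^2}{p(u,y)}\leq\max_x p(u,y,x)\leq\max_x P\{\pi_i=u\wedge\xi=x\}=\frac{w(u)}{\beta(u)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Fix a formula $\varphi(x,y,\bar z)$ and names $\alpha,\bar\zeta$, with $\alpha$ everywhere positive.
Let
\[
  B=\val{\varphi(\cdot,\cdot,\bar\zeta)\text{ defines a multi-injection from }2\alpha\text{ to }\alpha}.
\]
Every $U$ with $N_U\not\models\WPHP$ lies in one of these countably many sets.
So it suffices to prove $\mu(B)=0$.

Suppose that $\mu(B)>0$, and let $\varepsilon=1/10$.
By \eqref{eq:density}, choose an event $X$ with $\mu([X]\setminus B)<\varepsilon\mu(X)$.
Let $i$ be a common level of $\alpha$, $\bar\zeta$ and $X$.
Let $\xi$ be given by Lemma \ref{lem:resampling} for $\beta=2\alpha$.

We first find one name for the hole of $\xi$.
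The set $B$ is covered by the sets $\val{\varphi(\xi,\eta,\bar\zeta)}$, where $\eta$ ranges over the countably many names with $\eta<\alpha$ everywhere.
So there are finitely many such names $\eta_1,\ldots,\eta_r$, and pairwise disjoint Borel sets $C_j\subseteq\val{\varphi(\xi,\eta_j,\bar\zeta)}$, with
\[
  \mu\Big(B\setminus\bigcup_j C_j\Big)<\varepsilon\mu(X)/2.
\]
Approximate the $C_j$ by pairwise disjoint events $Y_j$ so that $\sum_j\mu(C_j\setminus[Y_j])<\varepsilon\mu(X)/2$.
Let $\eta$ be $\eta_j$ on $Y_j$ and $0$ elsewhere.
Then $\eta$ is a name with $\eta<\alpha$ everywhere.
The set $C=\val{\varphi(\xi,\eta,\bar\zeta)}$ contains every $C_j\cap[Y_j]$, and thus
\[
  \mu([X]\setminus C)<2\varepsilon\mu(X).
\]

Let $\gamma$ be given by Lemma \ref{lem:resampling} for this $\eta$, and let $\xi'=\xi\circ\gamma$.
As $\gamma$ fixes $\pi_i$, it fixes $\alpha$, $\bar\zeta$ and $X$.
So $\xi'<2\alpha$ everywhere.
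By \eqref{eq:symmetry}, the set $C'=\val{\varphi(\xi',\eta,\bar\zeta)}$ equals $\gamma^*C$, and hence
\[
  \mu([X]\setminus C')<2\varepsilon\mu(X).
\]
If $U\in B\cap C\cap C'$, then a multi-injection in $N_U$ relates both $\xi_U$ and $\xi'_U$ to $\eta_U$, so $\xi_U=\xi'_U$.
Therefore
\[
  \mu(X\cap\{\xi=\xi'\})>(1-5\varepsilon)\mu(X)=\mu(X)/2.
\]
On the other hand, sum \eqref{eq:collision} inside $M$ over $u\in\pi_i(X)$ and $y<\alpha(u)$.
This gives
\[
  P(X\cap\{\xi=\xi'\})\leq\sum_{u\in\pi_i(X)}\alpha(u)\,\frac{w(u)}{2\alpha(u)}=P(X)/2.
\]
Taking standard parts yields a contradiction.

The second assertion of the theorem now follows from Lemma \ref{lem:Los}(3).
\end{proof}

The same argument shows that $\WPHP$ does not supply exponentiation.

\begin{corollary}\label{cor:exp}
$B\Sigma_1+\WPHP\nvdash\Exp$.
\end{corollary}

\begin{proof}
Take $M$ nonstandard and $a\in M\setminus\N$.
Let $I_U$ be the set of elements of $N_U$ below some $a^k$ with $k\in\N$.
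This is a cut which is closed under multiplication and omits $2^a$, so $I_U\models B\Sigma_1+\neg\Exp$.
For formulas of the expanded structures $(N_U,I_U)$, the sets $\val{\varphi(\bar\alpha)}$ are still Borel and \eqref{eq:symmetry} still holds.
The proof above used nothing else about $\varphi$.
So for almost every $U$, no multi-injection from any $2b>0$ to $b$ is definable in $(N_U,I_U)$.
For such $U$, $I_U\models\WPHP$.
\end{proof}

\section{Weak Pigeonhole Scheme and Collection}\label{s:collection}

This section answers Question \ref{q:main}.

\begin{theorem}\label{thm:main}
For every $n$,
\begin{enumerate}
  \item $I\Sigma_n+\Exp+\WPHP$ is $\Pi_{n+3}$-conservative over $I\Sigma_n+\Exp+\WPHP(\Sigma_{n+1})$;
  \item $B\Sigma_{n+1}+\Exp+\WPHP$ is $\Pi_{n+3}$-conservative over $B\Sigma_{n+1}+\Exp$, and does not prove $I\Sigma_{n+1}$;
  \item $T_n+\WPHP\nvdash B\Sigma_{n+1}$. In particular, $I\Sigma_n+\Exp+\WPHP\nvdash B\Sigma_{n+1}$.
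\end{enumerate}
\end{theorem}

Two preservation lemmas are needed for (1) and (2).
In both, $M$ is a countable model of $I\Sigma_n+\Exp$.

\begin{lemma}\label{lem:elementary}
If $M\models\WPHP(\Sigma_{n+1})$, then $N_U$ is a $\Sigma_{n+2}$-elementary extension of $M$ for almost every $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Los}(3), it is enough to show that the $\Pi_{n+2}$-statements true in $M$ hold in almost every $N_U$.
Suppose that $M\models\forall x\,\exists y\,\theta(x,y)$, where $\theta$ is $\Pi_n$ with parameters from $M$.
Let $\alpha$ be a name of level $i$.
Lemma \ref{lem:approx}, applied to $\Omega_i$, gives
\[
  \sup_{s\in M}\mu\{\exists y<s\ \theta(\alpha,y)\}=1.
\]
So $\val{\exists y\,\theta(\alpha,y)}$ has measure $1$ by Lemma \ref{lem:Los}(2).
There are only countably many $\theta$ and $\alpha$.
\end{proof}

The next lemma is a general fact about these cofinal extensions and does not involve randomness.
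We give a proof for completeness.

\begin{lemma}\label{lem:collection}
If $M\models B\Sigma_{n+1}$, then $N_U\models B\Sigma_{n+1}$ for every $U$.
\end{lemma}

\begin{proof}
Suppose that $N_U\models\forall x<\alpha_U\ \exists y\ \theta(x,y,\bar\zeta_U)$, where $\theta$ is $\Pi_n$.
We may assume that $\alpha$ is everywhere positive.
Let $i$ be a level of $\alpha$ and $\bar\zeta$, and write $\theta_u(x,y)$ for $\theta(x,y,\bar\zeta(u))$.
Let $F$ be the $M$-finite set of all $M$-finite functions $f$ on $\Omega_i$ with $f(u)<\alpha(u)$ for all $u$.
We claim that some $f\in F$ satisfies, for all $s\in M$ and $u\in\Omega_i$,
\begin{equation}\label{eq:worst}
  \exists y<s\ \theta_u(f(u),y)\ \to\ \forall x<\alpha(u)\ \exists y<s\ \theta_u(x,y).
\end{equation}

Suppose not.
The negation of \eqref{eq:worst} is $\Sigma_{n+1}$.
By $B\Sigma_{n+1}$, there is $r$ such that every $f\in F$ has a counterexample $(s,u)$ with $s\leq r$.
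For $x<\alpha(u)$, let $m(u,x)$ be the least $y<r$ with $\theta_u(x,y)$, or $r$ if there is none.
The function $m$ is $M$-finite.
Choose $f\in F$ so that $f(u)$ maximizes $m(u,\cdot)$ for every $u$.
Then $f$ satisfies \eqref{eq:worst} for all $s\leq r$ and all $u$, a contradiction.

Take $f$ as claimed and let $\xi=f\circ\pi_i$.
As $\xi_U<\alpha_U$, Lemma \ref{lem:Los}(2) gives $s\in M$ with $\{\exists y<s\ \theta(\xi,y,\bar\zeta)\}\in U$.
By \eqref{eq:worst} and Lemma \ref{lem:Los}(1),
\[
  N_U\models\forall x<\alpha_U\ \exists y<s\ \theta(x,y,\bar\zeta_U).
\]
So $N_U$ satisfies $B\Pi_n$, which is equivalent to $B\Sigma_{n+1}$.
\end{proof}

For (3) we start from a pointwise definable model, as in \cite{PK}.

\begin{lemma}\label{lem:pointwise}
There are a countable $M\models T_n$, a nonstandard $a\in M$ and a $\Sigma_{n+1}$-formula ``$h(e)=v$'' with parameter $a$, such that
\begin{enumerate}
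  \item $I\Sigma_n+\Exp$ proves that $h$ is a partial function, for every value of the parameter;
  \item every element of $M$ is $h(e)$ for some $e\in\N$;
  \item $N_U\models T_n$ for every $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a nonstandard model of true arithmetic and let $a\in K\setminus\N$.
Let $M$ consist of the elements of $K$ which are $\Sigma_{n+1}$-definable from $a$.
Then $M$ is a $\Sigma_{n+1}$-elementary submodel of $K$ \cite[\S10.1]{KayeBook}, so $M\models T_n$.

Let $\exists t\,\sigma(e,z,v,t)$, with $\sigma\in\Pi_n$, be universal for the $\Sigma_{n+1}$-formulas in $z$ and $v$.
Let $h(e)=v$ say that, for some $t$, $\langle v,t\rangle$ is the least pair satisfying $\sigma(e,a,v,t)$.
This is $\Sigma_{n+1}$ over $I\Sigma_n+\Exp$, and (1) is clear.
If the formula with index $e$ defines $v$ from $a$ in $K$, then $h(e)=v$ holds in $K$ and therefore in $M$.
This gives (2).

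For (3), let $\forall x\,\exists y\,\theta(x,y)$ be a true sentence with $\theta\in\Pi_n$, and let $\alpha$ be a name with values below $b\in M$.
The $\Sigma_{n+1}$-statement $\exists s\ \forall x<b\ \exists y<s\ \theta(x,y)$ holds in $K$, hence in $M$.
By Lemma \ref{lem:Los}(2), $N_U\models\exists y\,\theta(\alpha_U,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Let $\sigma$ be a $\Pi_{n+3}$-sentence which is not provable in $I\Sigma_n+\Exp+\WPHP(\Sigma_{n+1})$.
Take a countable model $M$ of this theory and $\neg\sigma$.
By Theorem \ref{thm:random} and Lemma \ref{lem:elementary}, some $N_U$ satisfies $I\Sigma_n+\Exp+\WPHP$ and is a $\Sigma_{n+2}$-elementary extension of $M$.
Then $N_U\models\neg\sigma$.

(2) By Theorem \ref{thm:known}(1,2), the same argument applies when $M\models B\Sigma_{n+1}+\Exp$, and Lemma \ref{lem:collection} adds that $N_U\models B\Sigma_{n+1}$.
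This proves conservativity.
Since $I\Sigma_{n+1}$ is axiomatized by $\Pi_{n+3}$-sentences and is not provable in $B\Sigma_{n+1}+\Exp$, it remains unprovable after adding $\WPHP$.

(3) Let $M$, $a$ and $h$ be as in Lemma \ref{lem:pointwise}.
Almost every $N_U$ satisfies $T_n+\WPHP$.
We show that $B\Sigma_{n+1}$ fails in almost every $N_U$.
Say that a number $c$, viewed as a coded set, \emph{errs at $e$} if
\[
  \exists v\ \big(h(e)=v\wedge(e\in c\leftrightarrow e\in v)\big).
\]

Suppose first that $N_U\models B\Sigma_{n+1}$.
We claim that some $c\in N_U$ errs at no $e<a$.
Write $h(e)=v$ as $\exists t\,\theta(e,v,t)$ with $\theta\in\Pi_n$.
If the claim fails, then by collection there is $s$ such that every $c<2^a$ errs at some $e<a$ with witnesses $v,t<s$.
But the set
\[
  \{e<a:\exists v,t<s\ (\theta(e,v,t)\wedge e\notin v)\}
\]
has a code $c<2^a$.
As $h$ is a partial function, this $c$ has no error with witnesses below $s$.
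This proves the claim.

It now suffices to show that, for almost every $U$, every element of $N_U$ errs at some standard $e$.
We use a majority vote, as in the theorem of Jockusch and Soare on separating sets \cite{JS}.
Fix a name $\alpha$, and let $B$ be the Borel set of those $U$ for which $\alpha_U$ errs at no standard $e$.
Suppose that $\mu(B)>0$.
By \eqref{eq:density}, choose $X$ with $\mu([X]\setminus B)<\mu(X)/3$.
The set
\[
  v=\{e<a:P(X\cap\{e\in\alpha\})>P(X)/2\}
\]
is $M$-finite, so $M\models h(e)=v$ for some standard $e$.
This equation also holds in every $N_U$.
By the definition of $v$, the event
\[
  Y=X\cap\{e\in\alpha\leftrightarrow e\in v\}
\]
has $P(Y)\geq P(X)/2$.
If $U\in[Y]$, then $\alpha_U$ errs at $e$.
So $[Y]\subseteq[X]\setminus B$, contradicting the choice of $X$.
Hence $\mu(B)=0$ for each of the countably many names $\alpha$.
\end{proof}

The class $\Pi_{n+3}$ in Theorem \ref{thm:main} cannot be replaced by $\Pi_{n+4}$.
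Indeed, the axioms of $\WPHP(\Sigma_{n+2})$ are $\Pi_{n+4}$, and they do not all follow from $I\Sigma_{n+1}$ (see, for instance, Theorem \ref{thm:trichotomy}(3)).
The hypothesis of Lemma \ref{lem:elementary} is also necessary.

\begin{corollary}
A countable $M\models I\Sigma_n+\Exp$ has a $\Sigma_{n+2}$-elementary cofinal extension satisfying $\WPHP$ iff $M\models\WPHP(\Sigma_{n+1})$.
\end{corollary}

\begin{proof}
One direction is given by Theorem \ref{thm:random} and Lemma \ref{lem:elementary}.
For the other, the axioms of $\WPHP(\Sigma_{n+1})$ are $\Pi_{n+3}$, so they pass to $\Sigma_{n+2}$-elementary submodels.
\end{proof}

\section{Pigeonhole Schemes and Growth Rates}\label{s:growth}

Let $g:\N\to\N$ be a total recursive function, given by a $\Sigma_1$-formula, with $g(x)>x$ for all $x$.
Let $\PHP[g]$ be the scheme saying that $g(x)\inj x$ holds for no $x>0$.
We compare these schemes over $T_n$, so that all true $\Pi_2$-facts about $g$ are available.

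\begin{theorem}\label{thm:trichotomy}
Let $\ell=\liminf_{x\to\infty}g(x)/x$.
\begin{enumerate}
  \item If $\ell=1$, then $\PHP[g]$ is equivalent to $\PA$ over $T_n$.
  \item If $1<\ell<\infty$, then $\PHP[g]$ is equivalent to $\WPHP$ over $T_n$. So $T_n+\PHP[g]$ proves $\WPHP(\Sigma_{n+1})$ but not $B\Sigma_{n+1}$.
  \item If $\ell=\infty$, then $T_n+\PHP[g]\nvdash\WPHP(\Sigma_{n+1})$.
\end{enumerate}
\end{theorem}

Since $\PHP[g]$ implies $\GPHP$, clause (3) extends Theorem \ref{thm:known}(5) to maps of arbitrary complexity and to every superlinear recursive bound.
To prove it, we replace measure by category.
Let
\[
  S^+=\{U\in S:\mu(X)>0\text{ for all }X\in U\}
\]
be the support of $\mu$, and let $[X]^+=[X]\cap S^+$.
Then $S^+$ is a nonempty compact metrizable space, and $[X]^+$ is nonempty iff $\mu(X)>0$.
Every $\gamma^*$ restricts to a homeomorphism of $S^+$.
Below, the words meagre and comeagre refer to $S^+$.

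\begin{lemma}\label{lem:generic}
Let $M\models I\Sigma_n+\Exp$ be countable.
For comeagre many $U$, there are no $b>0$ and nonstandard $c$ in $N_U$ with $cb\inj b$.
\end{lemma}

\begin{proof}
Fix a formula $\varphi$ and names $\alpha,\kappa,\bar\zeta$ of level $i$, with $\alpha$ and $\kappa$ everywhere positive.
Let $B$ be the Borel set of those $U\in S^+$ for which $\kappa_U$ is nonstandard and $\varphi(\cdot,\cdot,\bar\zeta_U)$ defines a multi-injection from $\kappa_U\alpha_U$ to $\alpha_U$.
It suffices to show that $B$ is meagre.
Suppose not, and let $\xi$ be given by Lemma \ref{lem:resampling} for $\beta=\kappa\alpha$.

For some name $\eta_0$ with $\eta_0<\alpha$ everywhere, $B\cap\val{\varphi(\xi,\eta_0,\bar\zeta)}$ is not meagre.
By the Baire property, it is comeagre in some $[Y]^+$ with $\mu(Y)>0$.
Let $\eta$ be $\eta_0$ on $Y$ and $\alpha$ elsewhere, so that $Y=\{\eta<\alpha\}$.
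Take $\gamma$ from Lemma \ref{lem:resampling} for $\eta$, and let $\xi'=\xi\circ\gamma$.
Then $\gamma$ fixes $\alpha,\kappa,\bar\zeta,\eta$ and $Y$.
By \eqref{eq:symmetry}, the set
\[
  B\cap\val{\varphi(\xi,\eta,\bar\zeta)}\cap\val{\varphi(\xi',\eta,\bar\zeta)}
\]
is comeagre in $[Y]^+$.
For every $U$ in this set, $\xi_U=\xi'_U$ and $\kappa_U$ is nonstandard.

Let $k>0$ be standard.
The open sets $[Y\cap\{\xi\neq\xi'\}]^+$ and $[Y\cap\{\kappa\leq k\}]^+$ are meagre, hence empty.
So
\[
  \mu(Y)=\mu(Y\cap\{\xi=\xi'\}\cap\{\kappa>k\}).
\]
Summing \eqref{eq:collision} over all $u$ with $\kappa(u)>k$ and all $y<\alpha(u)$ shows that the right side is at most $1/k$.
As $k$ is arbitrary, $\mu(Y)=0$, a contradiction.
\end{proof}

The next lemma adapts the familiar construction of a dense open set of small measure.

\begin{lemma}\label{lem:small}
Let $M$, $a$ and $h$ be as in Lemma \ref{lem:pointwise}.
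For comeagre many $U$, there is a $\Sigma_{n+1}$ multi-injection from $2a$ to $a$ in $N_U$.
\end{lemma}

\begin{proof}
The following definitions make sense in any model of $I\Delta_0+\Exp$ containing $a$.
Let
\[
  J_e=\{y:\lfloor a/2^{e+1}\rfloor\leq y<\lfloor a/2^e\rfloor\}.
\]
These are pairwise disjoint subsets of $a$, and $|J_e|\geq a/2^{e+2}$ for standard $e$.
If $v$ codes a function from $2a$ to the rationals, list the points of $2a$ by decreasing value of $v$, breaking ties by size.
Let $D(e,v)$ consist of the first $|J_e|$ points of the list, and let $E(e,v)$ be the increasing bijection from $D(e,v)$ onto $J_e$.
For other $v$, let $E(e,v)$ be empty.
The map $(e,v)\mapsto E(e,v)$ is $\Sigma_1$-definable from $a$.
Consider the $\Sigma_{n+1}$-formula
\[
  \psi(x,y):\quad\exists e,v\ \big(h(e)=v\wedge\langle x,y\rangle\in E(e,v)\big).
\]
In every $N_U$, if $\psi(x,y)$ holds, then $y<a$, and $y$ determines $e$, hence $v$, hence $x$.
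It remains to show that $\psi$ is total on $2a$ for comeagre many $U$.

Fix a name $\xi$ with $\xi<2a$ everywhere, and an event $X$ with $\mu(X)>0$.
The function $v(x)=P(X\cap\{\xi=x\})$ on $2a$ is $M$-finite.
So $v=h(e)$ for some standard $e$.
Let $Y=X\cap\{\xi\in D(e,v)\}$.
As $D(e,v)$ consists of the heaviest points,
\[
  P(Y)\geq\frac{|J_e|}{2a}\,P(X)\geq 2^{-e-3}P(X),
\]
and so $\mu(Y)>0$.
The values of $h(e)$ and $E(e,v)$ are the same in $N_U$ as in $M$.
Hence Lemma \ref{lem:Los} gives $[Y]\subseteq\val{\exists y\,\psi(\xi,y)}$.
Thus $\val{\exists y\,\psi(\xi,y)}$ contains a dense open subset of $S^+$.
Intersecting over the countably many $\xi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trichotomy}]
(1) Clearly $T_n+\PA\vdash\PHP[g]$.
Conversely, suppose that induction fails in a model of $T_n$.
Then there are a definable cut $I$ and a number $a\notin I$.
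The map which fixes the elements of $I$ and sends every other $x\leq a$ to $x-1$ witnesses $a+1\inj a$.
As $\ell=1$, the theory $T_n$ provides $x\geq 2a(a+1)$ with $g(x)\leq x+x/(2a)$.
Let $q=\lfloor x/a\rfloor$.
Then $q(a+1)\inj qa$ by Lemma \ref{lem:product}(1).
Moreover $qa\leq x$ and
\[
  q(a+1)>x+x/a-(a+1)\geq x+x/(2a)\geq g(x).
\]
So $g(x)\inj x$.

(2) As $\ell>1$ and $g(x)>x$ for all $x$, there is a standard $k>0$ such that $T_n$ proves $\forall x\,(kg(x)\geq(k+1)x)$.
So $\WPHP$ implies $\PHP[g]$ by Lemma \ref{lem:product}(2).

Conversely, fix a standard $m>\ell$, and suppose that $2a\inj a$ with $a>0$ in a model of $T_n$.
By Lemma \ref{lem:product}(1), $2mc\inj c$ for a suitable standard power $c$ of $a$.
Choose $x\geq c$ with $g(x)\leq mx$, and let $q=\lfloor x/c\rfloor$.
Then $g(x)<2mqc$ and $qc\leq x$, while $2mqc\inj qc$.
So $g(x)\inj x$.
The last assertion of (2) follows from Theorem \ref{thm:main}(3).

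(3) Let $M$ be as in Lemma \ref{lem:pointwise}.
By the Baire category theorem, some $U$ satisfies the conclusions of both Lemma \ref{lem:generic} and Lemma \ref{lem:small}.
Then $N_U\models T_n$ and $N_U\not\models\WPHP(\Sigma_{n+1})$.
If $x>0$ is standard, then $g(x)\inj x$ is impossible by the finite pigeonhole principle.
If $x\in N_U$ is nonstandard, then so is $c=\lfloor g(x)/x\rfloor$, because $\ell=\infty$ and $N_U\models T_n$.
In that case $g(x)\inj x$ would give $cx\inj x$, contrary to Lemma \ref{lem:generic}.
Hence $N_U\models\PHP[g]$.
\end{proof}

\section{Questions}\label{s:questions}

The fibre products above use exact counting, and hence exponentiation.
On the other hand, Paris, Wilkie and Woods \cite{PWW} proved the weak pigeonhole principle for $\Delta_0$-maps in $I\Delta_0+\Omega_1$, and Corollary \ref{cor:exp} shows that the full scheme does not imply $\Exp$.
Is $I\Delta_0+\Omega_1+\WPHP$ a $\Pi_2$-conservative extension of $I\Delta_0+\Omega_1$?

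Theorem \ref{thm:trichotomy} identifies $\PHP[g]$ up to equivalence when $\liminf g(x)/x$ is finite, but it does not compare the superlinear schemes with each other.
For which superlinear $g$ and $g'$ does $\PHP[g]$ imply $\PHP[g']$ over $T_n$?

Finally, countability is used both in building the tower and in choosing the ultrafilter.
Does every uncountable model of $I\Sigma_n+\Exp+\WPHP(\Sigma_{n+1})$ have a $\Sigma_{n+2}$-elementary cofinal extension satisfying $\WPHP$?

\end{document}
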